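# Deciding Blackwell's Unique Ergodicity Problem in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell asked in 1957 whether the filter of a finite hidden Markov model has a unique invariant measure. Uniqueness is known to hold exactly when some sequence of rescaled products of the transition matrices converges to a matrix of rank one. We show that this condition is decidable in polynomial time. More generally, we compute in polynomial time the least rank of such a limit, for every strongly connected family of nonnegative matrices and every irreducible family of real or complex matrices. The second case decides whether an irreducible quantum measurement purifies, and whether an irreducible matrix semigroup is proximal. The method adapts Kiefer and Widdershoven's linear-algebra treatment of cuts in unambiguous automata.

## 1 Introduction

An observer watches the output of a hidden Markov model and keeps updating a belief about its state. Are the long-run statistics of this belief determined by the model alone?

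To make this precise, let $M(a)_{pq}$ be the probability that the model, in state $p$, emits the letter $a$ and moves to $q$. A belief is a probability row vector $x$. With probability $xM(a)\mathbf 1$ the observer sees $a$ and replaces $x$ by $xM(a)/(xM(a)\mathbf 1)$. This Markov chain on beliefs is the *filter*.

Blackwell [5] expressed the entropy rate of the output as an integral against an invariant measure of the filter. He conjectured that this measure is unique when the hidden chain is ergodic. Kaijser [15] refuted the conjecture. He also proved uniqueness when the support of some nonzero product $M(w)$ is a rectangle.

**Example 1.** For $0<\theta_1,\theta_2<1$ let
$$M(a)=\begin{pmatrix}\theta_1&0\\0&\theta_2\end{pmatrix},\qquad M(b)=\begin{pmatrix}0&1-\theta_1\\1-\theta_2&0\end{pmatrix}.$$
If $\theta_1=\theta_2$, the filter only permutes the two entries of the belief, so it has uncountably many invariant measures. If $\theta_1\ne\theta_2$, the rescaled powers of $M(a)$ converge to a matrix of rank one. In neither case does any product have rectangular support.

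Call the least rank of a nonzero limit of rescaled products the *limit rank*. Kochman and Reeds [19] proved uniqueness for limit rank one, and Chigansky and van Handel [8] proved the converse. This leaves the problem of telling, for a given model, which case holds. The condition refers to arbitrarily long words and to a limit, and it depends on the numerical values of the probabilities. We know of no earlier decision procedure for it. Two neighbouring problems are hard: Kaijser's sufficient condition is PSPACE-complete (Appendix A), and the limit rank of arbitrary nonnegative matrices is not computable (Section 4).

The limit rank also matters for matrices with signs. A repeated quantum measurement drives every initial state towards pure states unless it has a *dark subspace* of dimension at least two [20]. The absence of such subspaces is a standard hypothesis in the theory of quantum trajectories [2, 3]. Testing it by real quantifier elimination takes exponential time. In the theory of random matrix products, limit rank one is called proximality or contraction [7]. For strongly irreducible invertible real matrices it depends only on the Zariski closure [14], which is computable [9]. That route gives no polynomial bound and does not cover singular matrices.

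We compute the limit rank in polynomial time in both settings, nonnegative and irreducible.

Our starting point is an idea of Kiefer and Widdershoven [18]. To analyse an unambiguous automaton one needs a *cut*, a set of states reached by a suitable word. They observe that the transition matrices form a semigroup of constant spectral radius, in the sense of Protasov and Voynov [21]. All cuts have the same scalar product with all vectors in the orbit of a dominant eigenvector. The search for a cut can therefore be replaced by linear algebra and one search in the graph of pairs of states.

Our semigroups are infinite and their spectral radius is not constant. However, compressing such a semigroup to a limit of minimum rank $r$ yields, up to scalars, a compact group, which does have constant spectral radius. In the nonnegative case the limit then has $r$ rows that behave like cuts: they stay disjoint and have equal weight after every word. We read off $r$ from this equality without finding the limit.

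To this end, run two independent copies of the model and condition on their producing the same long output. Call two states *mergeable* if some word can lead both to a common state. We show that, far from the ends of the word, the two copies occupy mergeable states with probability tending to $1/r$. This probability is a limit of a rational function that is computed from the matrix $A=\sum_aM(a)\otimes M(a)$. In particular, the limit rank is one if and only if the non-mergeable pairs span a submatrix of $A$ of smaller spectral radius.

**Example 2.** In Example 1 the non-mergeable pairs are $(1,2)$ and $(2,1)$. They span a block of $A$ with spectral radius $\theta_1\theta_2+(1-\theta_1)(1-\theta_2)$. The other block has spectral radius
$$\tfrac12(\theta_1^2+\theta_2^2)+\sqrt{\tfrac14(\theta_1^2-\theta_2^2)^2+(1-\theta_1)^2(1-\theta_2)^2}.$$
The two numbers agree exactly when $\theta_1=\theta_2$.

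The closest earlier result is that of Kiefer and Ryzhikov [17], who use weights and mergeability to compute the minimum rank of an unambiguous automaton in polynomial time. There the semigroup is finite and the rank is attained by a word. For deterministic automata, the equality of weights goes back to Friedman [13]. Testing a matrix family for uniform growth by comparing the growth rates of its moments appears in [21] and in work of Feng, Lo and Shen [11]. Our Lemma 8 is in the spirit of the thermodynamic formalism of Feng and Käenmäki [10]; we prove it directly.

Section 3.1 studies limits of minimum rank. Sections 3.2 and 3.3 derive the formulas for nonnegative and irreducible families, and Section 3.4 evaluates them. Section 4 discusses the scope of the results. One longer proof is deferred to Appendix B.

## 2 Preliminaries

**Matrix families.** Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, $n\ge2$ and $Q=\{1,\dots,n\}$. A *family* is a map $M:\Sigma\to\mathbb F^{n\times n}$ on a finite alphabet, extended multiplicatively to words. We write $\|\cdot\|$ for the Euclidean operator norm and $\rho(\cdot)$ for the spectral radius. Input entries are rationals or Gaussian rationals, written in binary.

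Let $\mathcal K$ be the closure of $\{cM(w):c\ge0,\ w\in\Sigma^*\}$. It is closed under products. The *limit rank* $r$ is the least rank of a nonzero element of $\mathcal K$, and $\mathcal K_r$ is the set of elements of that rank. A product of elements of $\mathcal K$ with a factor in $\mathcal K_r$ is either zero or in $\mathcal K_r$.

A nonnegative family is *strongly connected* if the graph of $P=\sum_aM(a)$ is strongly connected. A family is *irreducible* if its matrices have no common invariant subspace other than $0$ and $\mathbb F^n$. We call families of either kind *admissible*. For an admissible family there is $\gamma>0$ with
$$\max_{|z|<n}\|XM(z)X'\|\ \ge\ \gamma\,\|X\|\,\|X'\|\qquad\text{for all }X,X'\in\mathcal K.\tag{1}$$
By compactness it suffices to see that the left side is positive for nonzero $X,X'$. In the nonnegative case, take a shortest path from a nonzero column of $X$ to a nonzero row of $X'$. In the irreducible case, the columns of the matrices $M(z)X'$ with $|z|<n$ span $\mathbb F^n$.

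**Spectral theory.** We use the Perron–Frobenius theorem for cones [4, Chapters 1 and 2]. A linear map preserving a proper cone has its spectral radius as an eigenvalue. We need two more precise instances.

For a strongly connected family, $\lambda=\rho(P)>0$ is a simple eigenvalue. It has a positive row eigenvector $\pi$ and a positive column eigenvector $y$. If $\pi y=1$, then
$$\frac1k\sum_{j<k}\lambda^{-j}P^j\ \to\ y\pi.\tag{2}$$

For an irreducible family, let $\Phi(H)=\sum_aM(a)HM(a)^*$ on Hermitian matrices over $\mathbb F$. This map leaves no nontrivial face of the positive semidefinite cone invariant. Hence $\lambda=\rho(\Phi)>0$ is a simple eigenvalue, and there are positive definite $R,L$ with $\Phi(R)=\lambda R$ and $\sum_aM(a)^*LM(a)=\lambda L$. If $\operatorname{tr}(LR)=1$, then
$$\frac1k\sum_{j<k}\lambda^{-j}\Phi^j(H)\ \to\ \operatorname{tr}(LH)\,R.\tag{3}$$

A nonnegative matrix with a nonnegative inverse is *monomial*: it has one nonzero entry in each row and column. By a theorem of Flor [12], a nonnegative idempotent matrix of rank $r$ is the product of a nonnegative $n\times r$ matrix and a nonnegative $r\times n$ matrix.

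**Filters.** A *hidden Markov model* is a nonnegative family for which $P$ is stochastic. It is *ergodic* if $P$ is strongly connected and aperiodic.

**Theorem 3** ([19, 8]). *The filter of an ergodic hidden Markov model has a unique invariant probability measure if and only if the limit rank is one.*

**Quantum measurements.** A *measurement* is a complex family with $\sum_aM(a)^*M(a)=I$. It sends a density matrix $H$ to $M(a)HM(a)^*/p_a$ with probability $p_a=\operatorname{tr}(M(a)HM(a)^*)$. It *purifies* if, from every initial state, $\operatorname{tr}H^2$ tends to $1$ almost surely along the resulting chain. A subspace is *dark* if every $M(w)$ restricts on it to a scalar multiple, possibly zero, of an isometry.

**Theorem 4** ([20]; see also [2]). *A measurement purifies if and only if it has no dark subspace of dimension at least two.*

## 3 Algorithms

Our main result is the following.

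**Theorem 5.** *The limit rank of a given admissible family can be computed in polynomial time.*

In particular, proximality of an irreducible family is decidable in polynomial time. We also obtain:

**Corollary 6.** *One can decide in polynomial time whether the filter of an ergodic hidden Markov model has a unique invariant measure. For an irreducible measurement, one can compute in polynomial time the largest dimension of a dark subspace, and so decide whether it purifies.*

Throughout this section $M$ is admissible and has limit rank $r$.

### 3.1 Limits of Minimum Rank

The first lemma extracts a semigroup of constant spectral radius from $\mathcal K$.

**Lemma 7.** *Let $X=UV\in\mathcal K_r$ with $U\in\mathbb F^{n\times r}$ and $V\in\mathbb F^{r\times n}$. Let $\mathcal G$ be the closure of $\{VYU:Y\in\mathcal K\}$. Then $\mathcal G_1=\{g\in\mathcal G:|\det g|=1\}$ is a compact group, and every element of $\mathcal G$ is a nonnegative multiple of an element of $\mathcal G_1$.*

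*Proof.* The set $\mathcal G$ is closed under nonnegative scalars. It is closed under products because $(VYU)(VY'U)=V(YXY')U$. By (1) it contains a nonzero matrix.

For $g\in\mathcal G$, the matrix $UgV$ is a limit of matrices $XYX$, so it lies in $\mathcal K$. It has the same rank as $g$. Hence $g$ is zero or invertible.

By compactness there is $c>0$ with $|\det g|\ge c\|g\|^r$ on $\mathcal G$. Thus $\mathcal G_1$ is a nonempty compact semigroup of invertible matrices. For $g\in\mathcal G_1$, choose a convergent sequence $g^{k_j}$ with $k_{j+1}-k_j\ge2$. Then $g^{k_{j+1}-k_j}\to I$ and $g^{k_{j+1}-k_j-1}\to g^{-1}$. So $\mathcal G_1$ is a group. ∎

The second lemma says that when words are weighted by a power of their norm, almost all the weight lies near $\mathcal K_r$.

**Lemma 8.** *Let $d>0$, $Z_m=\sum_{|w|=m}\|M(w)\|^d$ and $\rho_d=\lim_m Z_m^{1/m}$.*

1. *We have $\rho_d>0$, and there is $C$ with $\rho_d^m\le Z_m\le C\rho_d^m$ for all $m$.*
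2. *Let $k\in\{1,2\}$. Let $\Delta:\mathcal K^k\to\mathbb R$ be continuous, positively homogeneous of degree $d$ in each argument, and zero on $\mathcal K_r^k$. Then, as $t\uparrow1/\rho_d$,*
$$\sum_{w_1,\dots,w_k}t^{|w_1\cdots w_k|}\,\bigl|\Delta(M(w_1),\dots,M(w_k))\bigr|=o\bigl((1-t\rho_d)^{-k}\bigr).$$

The proof is in Appendix B. It remains to find polynomial identities that hold on $\mathcal K_r$ and have $r$ as a coefficient. Their degree must be bounded, so that Kronecker powers of polynomial size suffice to sum them over all words.

### 3.2 Nonnegative Families

Let $M$ be nonnegative and strongly connected. A pair $(p,q)\in Q^2$ is *mergeable* if $M(w)_{ps}>0$ and $M(w)_{qs}>0$ for some word $w$ and state $s$. Write $\mathit{Mer}$ for the set of mergeable pairs and $N$ for its complement. The empty word shows that $(p,p)\in\mathit{Mer}$.

The rows of $V$ in the next lemma take the place of the cuts in [18].

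**Lemma 9.** *Every $X\in\mathcal K_r$ has a factorisation $X=UV$ with nonnegative $U\in\mathbb R^{n\times r}$ and $V\in\mathbb R^{r\times n}$ such that:*

1. *$VYU$ is a multiple of a permutation matrix for every $Y\in\mathcal K$;*
2. *$VYy$ is a multiple of $\mathbf 1$ for every $Y\in\mathcal K$, and $Vy=\mathbf 1$;*
3. *$\pi U$ is a positive multiple of $\mathbf 1^\top$;*
4. *if $p$ and $q$ lie in the supports of two different rows of $V$, then $(p,q)\in N$.*

*Proof.* Start with any rank factorisation $X=UV$. By (1) and Lemma 7 there is $Y\in\mathcal K$ with $g=VYU\in\mathcal G_1$. Choose $m_j\ge1$ with $g^{m_j}\to I$. Then
$$(XY)^{m_j}=Ug^{m_j-1}VY\ \to\ E:=Ug^{-1}VY.$$
The matrix $E$ is a nonnegative idempotent of rank $r$ with $EX=X$. Flor's theorem gives a nonnegative rank factorisation $E=U_0V_0$, and then $X=U_0(V_0X)$. So we may assume that $U$ and $V$ are nonnegative.

Now $\mathcal G_1$ is a group of nonnegative matrices, so its elements are monomial. It fixes the positive vector $\xi=\int g\mathbf 1\,dg$, where $dg$ is Haar measure. Put $D=\operatorname{diag}(\xi)$ and replace $U,V$ by $UD,D^{-1}V$. The elements of the resulting group are monomial and fix $\mathbf 1$, so they are permutation matrices. This proves item 1.

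For $Y\in\mathcal K$, equation (2) gives
$$(VYy)(\pi U)=\lim_k\frac1k\sum_{j<k}\lambda^{-j}\sum_{|w|=j}VYM(w)U.$$
By item 1, this matrix has equal row sums and equal column sums. As $\pi U$ is positive, the vector $VYy$ is constant. For $Y=I$ the vector $Vy$ is positive, so $\pi U$ is constant too. Scaling $U$ and $V$ by reciprocal numbers gives $Vy=\mathbf 1$. This proves items 2 and 3.

Finally, suppose that a word $w$ leads from the supports of two different rows of $V$ to a common state. By strong connectivity we may extend $w$ so that this state lies in the support of the first column of $U$. The first column of $VM(w)U$ then has two positive entries, contradicting item 1. ∎

**Lemma 10.** *Let $X,X'\in\mathcal K_r$ and put $\mu_p=(\pi X)_p\,(X'y)_p$. Then*
$$r\sum_{(p,q)\in\mathit{Mer}}\mu_p\mu_q=\Bigl(\sum_p\mu_p\Bigr)^2.$$

*Proof.* Factorise $X=UV$ and $X'=U'V'$ by Lemma 9. Let $v_i$ be the rows of $V$ and $u'_j$ the columns of $U'$. Then $\pi X=c\sum_iv_i$ for some $c>0$, and $X'y=\sum_ju'_j$.

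Put $B=VU'$. If $B=0$, then $\mu=0$ and we are done. Otherwise $XX'=UBV'$ has rank $r$, so $B$ is invertible. By (1), choose $z$ with $X'M(z)X\ne0$. In the same way, $B'=V'M(z)U$ is invertible.

By Lemma 9(1), $BB'=VX'M(z)U$ is a positive multiple of a permutation matrix. Hence $B^{-1}=B'(BB')^{-1}$ is nonnegative, and $B$ is monomial. Moreover $B\mathbf 1=VX'y$ is constant by Lemma 9(2). So there are $b>0$ and a permutation $\sigma$ such that $v_iu'_j$ equals $b$ if $j=\sigma(i)$ and is zero otherwise.

Let $S_i=\operatorname{supp}v_i\cap\operatorname{supp}u'_{\sigma(i)}$. By Lemma 9(4), states from different sets $S_i$ are not mergeable. In particular these sets are disjoint. The vector $\mu$ is supported on their union and gives each of them mass $cb$.

Any $p,q\in S_i$ are mergeable. Indeed, for $s$ in the support of row $\sigma(i)$ of $V'$ we have $X'_{ps}>0$ and $X'_{qs}>0$. The same inequalities hold for every rescaled product close enough to $X'$.

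Thus the sum over mergeable pairs is $r(cb)^2$, whereas $\sum_p\mu_p=rcb$. ∎

Let $A=\sum_aM(a)\otimes M(a)$, indexed by $Q^2$. Since $\pi$ and $y$ are positive, $\pi M(w)y=\Theta(\|M(w)\|)$. Therefore $(\pi\otimes\pi)A^m(y\otimes y)=\Theta(Z_m)$ for $d=2$, and $\rho(A)=\rho_2$. For $0<t<1/\rho_2$ define
$$\alpha(t)=(\pi\otimes\pi)(I-tA)^{-1},\qquad\beta(t)=(I-tA)^{-1}(y\otimes y).$$

**Proposition 11.** *We have*
$$\frac1r=\lim_{t\uparrow1/\rho(A)}\frac{\sum_{(p,q)\in\mathit{Mer}}\alpha_{pq}(t)\,\beta_{pq}(t)}{\alpha(t)\,\beta(t)}.$$

*Proof.* For arbitrary $X,X'\in\mathcal K$, let $\Delta(X,X')$ be the left side minus the right side of the identity in Lemma 10. It satisfies the hypotheses of Lemma 8(2) with $d=k=2$. Expanding the inverses as geometric series gives
$$\sum_{u,v}t^{|uv|}\Delta(M(u),M(v))=r\sum_{(p,q)\in\mathit{Mer}}\alpha_{pq}(t)\beta_{pq}(t)-\alpha(t)\beta(t).$$
By Lemma 8(2), this is $o((1-t\rho_2)^{-2})$. By Lemma 8(1),
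$$\alpha(t)\beta(t)=\sum_m(m+1)\,t^m\,(\pi\otimes\pi)A^m(y\otimes y)=\Theta\bigl((1-t\rho_2)^{-2}\bigr).$$
Dividing proves the claim. ∎

For the decision problem there is a simpler test. Let $A_N$ be the restriction of $A$ to $N$, with $\rho(A_N)=0$ if $N$ is empty.

**Theorem 12.** *The following are equivalent.*

1. *$r\ge2$.*
2. *There are nonzero nonnegative row vectors $x,x'$ with $\operatorname{supp}x\times\operatorname{supp}x'\subseteq N$ and $xM(w)y=x'M(w)y$ for all words $w$.*
3. *$\rho(A_N)=\rho(A)$.*

*Proof.* To get item 2 from item 1, take two rows of $V$ in Lemma 9.

Assume item 2. In the graph of $A$, every successor of a pair in $N$ lies in $N$. Hence
$$\sum_{|w|=m}(xM(w)y)^2=(x\otimes x')A^m(y\otimes y)=O(\|A_N^m\|).$$
For each state $q$, choose a word $z_q$ with $(xM(z_q))_q>0$. Then $\sum_q(xM(z_qw)y)^2\ge c\|M(w)\|^2$ for some $c>0$ and all $w$. By Lemma 8(1), the series $\sum_w\rho_2^{-|w|}(xM(w)y)^2$ diverges. So $\rho(A_N)\ge\rho_2=\rho(A)$, which gives item 3.

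Assume item 3. Choose a strongly connected component of $A_N$ with spectral radius $\rho_2$, and a pair $(p,q)$ in it. Comparison with the positive left and right eigenvectors of this component shows that $\alpha_{pq}(t)$ and $\beta_{pq}(t)$ are both $\Omega((1-t\rho_2)^{-1})$. So $(p,q)$ contributes a share of $\alpha(t)\beta(t)$ that is bounded away from zero. Proposition 11 yields $1/r<1$. ∎

For a hidden Markov model we can take $y=\mathbf 1$. Theorems 3 and 12 then describe all ergodic counterexamples to Blackwell's conjecture. They are the models with two initial distributions that generate the same output law, but whose runs on a common word can never end in the same state.

### 3.3 Irreducible Families

Now let $M$ be irreducible. The equality of weights takes the following form.

**Lemma 13.** *For $X\in\mathcal K_r$, the matrix $L^{1/2}XRX^*L^{1/2}$ is a positive multiple of an orthogonal projection of rank $r$. Consequently,*
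$$\bigl(\operatorname{tr}(LXRX^*)\bigr)^2=r\,\operatorname{tr}\bigl((LXRX^*)^2\bigr).$$

*Proof.* Write $X=UV$ as in Lemma 7. After a change of basis of $\mathbb F^r$, the compact group $\mathcal G_1$ consists of unitary matrices. The map
$$H\ \mapsto\ V\Phi^j(UHU^*)V^*=\sum_{|w|=j}(VM(w)U)\,H\,(VM(w)U)^*$$
is then a nonnegative combination of unitary conjugations. So it sends $I$ to a scalar matrix, and it multiplies all traces by one constant. By (3), both properties pass to the map
$$H\ \mapsto\ \operatorname{tr}(U^*LU\,H)\,VRV^*.$$
The matrices $VRV^*$ and $U^*LU$ are positive definite. The first property gives $VRV^*=c_1I$, and the second gives $U^*LU=c_2I$, with $c_1,c_2>0$. Thus $W=c_2^{-1/2}L^{1/2}U$ is an isometry, and $L^{1/2}XRX^*L^{1/2}=c_1c_2WW^*$. ∎

On Hermitian operators on $\mathbb F^n\otimes\mathbb F^n$, define
$$\Psi(H)=\sum_a(M(a)\otimes M(a))\,H\,(M(a)\otimes M(a))^*.$$
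Let $F$ be the operator that exchanges the two tensor factors. Put $T(t)=(\mathrm{id}-t\Psi)^{-1}(R\otimes R)$.

**Proposition 14.** *We have*
$$r=\lim_{t\uparrow1/\rho(\Psi)}\frac{\operatorname{tr}\bigl((L\otimes L)\,T(t)\bigr)}{\operatorname{tr}\bigl(F(L\otimes L)\,T(t)\bigr)}.$$

*Proof.* Let $H_w=M(w)RM(w)^*$. As $L$ and $R$ are positive definite, $\operatorname{tr}(LH_w)=\Theta(\|M(w)\|^2)$. As $\Psi$ preserves the positive semidefinite cone,
$$\|\Psi^m\|=\Theta\bigl(\operatorname{tr}((L\otimes L)\Psi^m(R\otimes R))\bigr)=\Theta\Bigl(\sum_{|w|=m}\|M(w)\|^4\Bigr).$$
Hence $\rho(\Psi)=\rho_4$. The numerator and denominator are respectively
$$\sum_wt^{|w|}\bigl(\operatorname{tr}(LH_w)\bigr)^2\qquad\text{and}\qquad\sum_wt^{|w|}\operatorname{tr}\bigl((LH_w)^2\bigr).$$
By Lemma 8(1), the numerator is $\Theta((1-t\rho_4)^{-1})$. Apply Lemma 8(2), with $d=4$ and $k=1$, to the identity in Lemma 13. It shows that the numerator minus $r$ times the denominator is $o((1-t\rho_4)^{-1})$. ∎

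The link between limit rank and dark subspaces is known (see [2, 3]). We include a short proof.

**Lemma 15.** *For an irreducible measurement, the largest dimension of a dark subspace is $r$.*

*Proof.* Here $\lambda=1$ and we can take $L=I$. Let $X\in\mathcal K_r$. By Lemma 13, $XRX^*=c\Pi$ for some $c>0$ and an orthogonal projection $\Pi$ of rank $r$. For every word $w$, the matrix $M(w)X$ is zero or in $\mathcal K_r$. So $M(w)\Pi M(w)^*$ is zero or a multiple of an orthogonal projection of rank $r$. This means that the range of $\Pi$ is dark.

Conversely, let $D\ne0$ be dark. Every element of $\mathcal K$ restricts on $D$ to a multiple of an isometry. By irreducibility, some $XM(z)$ does not vanish on $D$. It is then injective on $D$, so $\dim D\le r$. ∎

### 3.4 Evaluating the Limits

*Proof of Theorem 5.* Write $\Phi$, its adjoint and $\Psi$ in the standard real bases of Hermitian matrices. Like $P$ and $A$, they are then rational matrices of polynomial size. The set $\mathit{Mer}$ is found by a backward search from the diagonal in the graph of $A$.

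The number $\lambda$ is the largest real root of the characteristic polynomial of $P$ or $\Phi$. Likewise, $\varrho=\rho(A)$ or $\varrho=\rho(\Psi)$ is the largest real root of a characteristic polynomial.

Since $\lambda$ is simple, each required eigenvector is proportional to a nonzero row or column of an adjugate such as $\operatorname{adj}(\lambda I-P)$. Its entries are polynomials in $\lambda$ with rational coefficients. Rescaling the eigenvectors by nonzero reals does not change the quotients in Propositions 11 and 14.

By Cramer's rule, we can therefore compute in polynomial time two polynomials $G_1,G_2\in\mathbb Q[s,t]$ such that
$$r=\lim_{t\uparrow1/\varrho}G_1(\lambda,t)/G_2(\lambda,t).$$
For each $k\in\{1,\dots,n\}$, consider the statement
$$\forall\varepsilon>0\ \exists\eta>0\ \forall t:\quad 1-\eta<t\varrho<1\ \Longrightarrow\ \bigl(G_1(\lambda,t)-kG_2(\lambda,t)\bigr)^2<\varepsilon\,G_2(\lambda,t)^2.$$
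It holds exactly for $k=r$. Together with the definitions of $\lambda$ and $\varrho$, it is a first-order sentence over the reals with a fixed number of variables. Its polynomials have polynomially bounded degree and coefficient length. Such sentences are decidable in polynomial time [1]. The same procedure identifies a nonzero row or column of each adjugate. ∎

Corollary 6 follows from Theorems 3, 4 and 5 and Lemma 15.

## 4 Discussion

Unique ergodicity of the filter can be decided by one graph search and one comparison of two spectral radii of matrices of order at most $n^2$ (Theorem 12). The limit rank itself is obtained from a second Kronecker power for nonnegative families and a fourth for irreducible ones. We have not tried to optimise the exponent of the running time.

Some connectivity assumption is necessary in Theorem 5. Given nonnegative $m\times m$ matrices $B(a)$, consider the family $M(a)=I_{m+1}\oplus B(a)$. If the products of the $B(a)$ are bounded, every nonzero limit has a nonzero first block, so the limit rank exceeds $m$. If they are unbounded, some nonzero limit has a zero first block, so the limit rank is at most $m$. Boundedness is undecidable for nonnegative rational matrices [6]. This obstruction does not apply to reducible quantum measurements, whose dark subspaces can be found by quantifier elimination. We have not treated their complexity here.

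As in [18], the linear algebra provides a number without providing the words behind it. Can one also construct, in polynomial time, a succinct description of a sequence of products that converges to a matrix of minimum rank?

## A Kaijser's Condition Is PSPACE-Complete

**Proposition 16.** *It is PSPACE-complete to decide whether an ergodic hidden Markov model has a nonzero product whose support is a rectangle.*

*Proof.* For the upper bound, guess the word letter by letter and store only the support of the product.

For the lower bound, we reduce from non-universality of nondeterministic automata in which all states are initial and final. This problem is PSPACE-complete [16]. Given such an automaton with state set $S$, add a state $z$ with a loop on every letter. Add a letter $\#$ that leads from $z$ to every state of $S$, and from every state of $S$ to $z$. Give the transitions leaving each state equal probabilities. The resulting model is ergodic.

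If the automaton rejects $w$, the support of $M(w)$ is $\{(z,z)\}$, which is a rectangle.

If the automaton is universal, then every word, including those containing $\#$, has a run from $z$ and a run from some state of $S$. For a given word, runs from $z$ and runs from $S$ end on opposite sides of the partition $\{z\}\cup S$. So every product has two nonzero rows with disjoint supports, and its support is not a rectangle. ∎

## B Missing Proof

*Proof of Lemma 8.* Put $f(X)=\|X\|^d$, and write $f(w)$ for $f(M(w))$. The sequence $Z_m$ is submultiplicative, so $\rho_d$ exists and $Z_m\ge\rho_d^m$.

Choose a letter $a$ with $M(a)\ne0$. Repeated use of (1) gives, for each $j$, a word of length between $j$ and $jn$ whose matrix has norm at least $\gamma^{j-1}\|M(a)\|^j$. Hence $\rho_d>0$. Rescaling $M$ does not change $\mathcal K$, so we may assume $\rho_d=1$.

By (1), applied to the rescaled family, there is $\delta>0$ such that for all words $u,v$ some word $z$ satisfies
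$$|z|<n\qquad\text{and}\qquad f(uzv)\ge\delta f(u)f(v).\tag{4}$$

**Item 1.** Sum (4) over all $u$ of length $m$ and all $v$ of length $m'$. The word $uzv$ determines $u$ and $v$, so
$$Z_mZ_{m'}\le\delta^{-1}\sum_{j<n}Z_{m+m'+j}\le CZ_{m+m'},\qquad\text{where }C=\delta^{-1}\sum_{j<n}Z_j.$$
Thus $Z_m/C$ is supermultiplicative with growth rate $1$. It follows that $1\le Z_m\le C$.

**Item 2.** If $r=n$, then $\Delta=0$. So assume $r<n$, and put
$$\varphi(X)=\|{\textstyle\bigwedge^{r+1}}X\|^{d/(r+1)}.$$
This function is continuous, submultiplicative, homogeneous of degree $d$, and at most $f$. A nonzero $X\in\mathcal K$ has $\varphi(X)=0$ exactly when $X\in\mathcal K_r$. We claim that
$$\sum_w\varphi(w)<\infty.\tag{5}$$

*Step 1: a word with small ratio.* Let $b=\max_{|z|<n}f(z)$. Since $\mathcal K_r$ is nonempty, there is a word $u_1$ with $f(u_1)>0$ and $\varphi(u_1)/f(u_1)\le\min\{1/2,\ \delta/(2b)\}$. By (4), choose words $u_{j+1}=u_jz_ju_1$ with $f(u_{j+1})\ge\delta f(u_j)f(u_1)$. The ratio $\varphi(u_j)/f(u_j)$ at least halves at each step, while $|u_j|$ grows at most linearly. So there is a nonempty word $u$ with $f(u)>0$ and
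$$2nC^2\delta^{-2}\,(|u|+n)\,\frac{\varphi(u)}{f(u)}\le\frac12.\tag{6}$$

*Step 2: words that avoid $u$.* Let $\mathcal N$ be the set of words without the factor $u$, and let $S=\sum_{x\in\mathcal N}f(x)$. Fix $m$. For every $x\in\mathcal N$ and every word $v$ with $|x|+|v|=m$, use (4) twice to choose a word
$$w=xzuz'v\qquad\text{with}\qquad f(w)\ge\delta^2f(x)f(u)f(v).$$
The length of $w$ takes at most $2n$ values.

The first occurrence of $u$ in $w$ ends after position $|x|$ and no later than position $|x|+n+|u|$. So a given $w$ allows at most $|u|+n$ values of $|x|$, and each value determines $x$ and $v$. Therefore
$$\delta^2f(u)\sum_{x\in\mathcal N,\ |x|\le m}f(x)\,Z_{m-|x|}\ \le\ (|u|+n)\cdot2nC.$$
Using $Z_j\ge1$ and letting $m\to\infty$, we obtain
$$S\le\frac{2nC(|u|+n)}{\delta^2f(u)}.\tag{7}$$

*Step 3: summability.* Let $Y_m=\sum_{|w|=m}\varphi(w)$. Every word either lies in $\mathcal N$ or has the form $xuv$ with $x\in\mathcal N$. In the second case, $\varphi(xuv)\le f(x)\varphi(u)f(v)$. Hence
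$$Y_m\le\sum_{x\in\mathcal N,\ |x|=m}f(x)+S\,\varphi(u)\,C.$$
The first term tends to zero because $S$ is finite. The second is at most $1/2$ by (6) and (7). So $Y_m<1$ for some $m\ge1$. As $Y_m$ is submultiplicative, it decays exponentially, which proves (5).

*Step 4: conclusion.* Let $\varepsilon>0$. On the compact set of $k$-tuples of matrices of norm one in $\mathcal K$, the function $\Delta$ vanishes wherever $\sum_i\varphi(X_i)$ does. So there is $C_\varepsilon$ with $|\Delta|\le\varepsilon+C_\varepsilon\sum_i\varphi(X_i)$ on that set. By homogeneity, on all of $\mathcal K^k$,
$$|\Delta(X_1,\dots,X_k)|\le\varepsilon\prod_if(X_i)+C_\varepsilon\sum_i\varphi(X_i)\prod_{j\ne i}f(X_j).$$
Sum this over all tuples of words, with weight $t^{|w_1\cdots w_k|}$. By item 1 and (5), the result is at most
$$\varepsilon\,C^k(1-t)^{-k}+O_\varepsilon\bigl((1-t)^{-(k-1)}\bigr).$$
Since $\varepsilon$ was arbitrary, item 2 follows. ∎
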